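\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\inter}{int}

\title{From illuminations to coverings by homothets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note concerns two parameters of a convex body $B$. The number $g_\alpha(B)$ is the infimum of $\sum\lambda_i^\alpha$ over finite coverings of $B$ by homothets with coefficients $\lambda_i\in(0,1)$. The number $h_\alpha(B)$ counts the directions needed to illuminate $B$ outside a set of Hausdorff dimension below $\alpha$. Glazyrin proved that $g_\alpha(B)\leq h_\alpha(B)$. We give a proof that involves no calculation: each direction is represented by a full-size translate of the interior of $B$, and the whole covering is contracted once, at the end. We also give a short proof of his inequality $h_\alpha([0,1]^d)>2^{d-\alpha}$ for integers $2\leq\alpha\leq d-2$, without the restriction $d\geq 8$.
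\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $B$ be a convex body in $\mathbb{R}^d$, that is, a compact convex set with interior points. Following Glazyrin \cite{gla22}, for a real number $\alpha\geq 0$ we put
$$g_\alpha(B)=\inf\left\{\sum_{i=1}^k\lambda_i^\alpha:\ k\in\mathbb{N},\ 0<\lambda_i<1,\ x_i\in\mathbb{R}^d,\ B\subseteq\bigcup_{i=1}^k(\lambda_iB+x_i)\right\}.$$
Two well-known conjectures can be written in this notation (see \cite[Sections 3.2 and 3.3]{bra06}).

\begin{conjecture}[Soltan]\label{conj:soltan}
Every convex body $B\subset\mathbb{R}^d$ satisfies $g_1(B)\geq d$.
\end{conjecture}

\begin{conjecture}[Levi, Hadwiger, Gohberg--Markus]\label{conj:hadw}
Every convex body $B\subset\mathbb{R}^d$ satisfies $g_0(B)\leq 2^d$.
\end{conjecture}

For results on Conjecture \ref{conj:soltan} we refer to \cite{gla22}. The planar case of Conjecture \ref{conj:hadw} is due to Levi \cite{lev55}, and later work is surveyed in \cite{bez18}. Recent preprints give a proof for $d=3$ \cite{aig26} and the general bound $g_0(B)\leq 2^d(d\ln d+d\ln\ln d+O(d))$ \cite{gor26}.

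Boltyanski \cite{bol60} restated Conjecture \ref{conj:hadw} in terms of illumination. A non-zero vector $v$ \emph{illuminates} a point $x\in B$ if $x+tv\in\inter B$ for some $t>0$. The \emph{dark set} $D(\mathcal{L})$ of a finite set of directions $\mathcal{L}$ consists of the points of $B$ illuminated by no member of $\mathcal{L}$. Every direction illuminates the interior of $B$, so for $\mathcal{L}\neq\emptyset$ the dark set is just the non-illuminated part of the boundary. The illumination numbers introduced in \cite{gla22} are
$$h_\alpha(B)=\min\left\{|\mathcal{L}|:\ \dim_H D(\mathcal{L})<\alpha\right\},$$
where $\dim_H$ is the Hausdorff dimension. For $\alpha=0$ the condition means that $D(\mathcal{L})$ is empty.\footnote{The definition in \cite{gla22} mentions only boundary points. This matters only for $\mathcal{L}=\emptyset$, and hence only for $\alpha>d-1$. Our wording gives $h_\alpha=1$ for $d-1<\alpha\leq d$ and $h_\alpha=0$ for $\alpha>d$, the values stated for the ball in \cite[Corollary 2]{gla22}. The value $1$ is necessary for Theorem \ref{thm:main}, since comparing volumes gives $g_\alpha(B)\geq1$ for $\alpha\leq d$.} Boltyanski's theorem says that $g_0(B)=h_0(B)$. The main theorem of \cite{gla22} is the inequality $g_\alpha(B)\leq h_\alpha(B)$ for all $\alpha$, and the proof given there is the only one we know of for $\alpha>0$.

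We keep Glazyrin's plan of using one large piece for each direction and small pieces for the dark set, but we build the large pieces differently. They are translates of $\inter B$, as in Levi's original problem \cite{lev55}. The tools are classical for $\alpha=0$. Coverings by such translates, coverings by smaller homothets, and illuminations are known to be equivalent \cite[Theorem 34.3]{bol97}, and the convexity and compactness argument we apply to translates is of the kind used in \cite[Section 4]{mar14}. Our contribution is the observation that these tools can be applied to the large and the small pieces together, which makes the estimates in \cite{gla22} unnecessary. None of the cited results is used in our proofs.

The note has two further sections. Section \ref{sect:illum} contains the proof of $g_\alpha(B)\leq h_\alpha(B)$ and compares it with the original one. Section \ref{sect:cubes} treats the other result highlighted in \cite{gla22}, the failure of the bound $h_\alpha\leq 2^{d-\alpha}$ for cubes.

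\section{Illuminating directions and covering numbers $g_\alpha$}\label{sect:illum}

In this section we prove the main theorem. The only property of convex bodies that we need is that a segment from a point of $B$ to a point of $\inter B$ lies in $\inter B$, except possibly for its starting point.

\begin{theorem}[{Glazyrin \cite[Theorem 1]{gla22}}]\label{thm:main}
The inequality $g_\alpha(B)\leq h_\alpha(B)$ holds for every convex body $B\subset\mathbb{R}^d$ and every real $\alpha\geq0$.
\end{theorem}

\begin{proof}
Write $U=\inter B$. Take $m=h_\alpha(B)$ directions $v_1,\ldots,v_m$ whose dark set $D$ has $\dim_H D<\alpha$, and fix $\varepsilon\in(0,1)$. By the definition of Hausdorff dimension, $D$ can be covered by at most countably many open balls with an arbitrarily small sum of $\alpha$-powers of the radii. (For $\alpha=0$ no balls are needed.) Since $U$ contains a ball, $D$ is therefore covered by sets $\lambda_jU+x_j$ with $\sum_j\lambda_j^\alpha<\varepsilon$. In particular, all $\lambda_j<1$.

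Consider the open sets
$$G_n=\bigcup_{i=1}^m\left(U-\frac{v_i}{n}\right)\ \cup\ \bigcup_{j\leq n}(\lambda_jU+x_j),\qquad n=1,2,\ldots$$
If $x\in B$ and $x+tv_i\in U$ with $t>0$, then, by convexity, $x+sv_i\in U$ for all $0<s\leq t$. Hence the sets $B\cap G_n$ increase with $n$, and every illuminated point lies in one of them. So does every point of $D$. By compactness, $B\subset G_n$ for some $n$.

Since $B$ is compact and $G_n$ is open, we also have $\rho B\subset G_n$ for some $\rho>1$. Thus $B\subset\rho^{-1}G_n$. Replacing $U$ by $B$ in $\rho^{-1}G_n$, we obtain a covering of $B$ by $m$ homothets with coefficient $1/\rho$ and finitely many homothets with coefficients $\lambda_j/\rho$. All these coefficients are less than $1$, so
$$g_\alpha(B)\leq\rho^{-\alpha}(m+\varepsilon)\leq m+\varepsilon.$$
It remains to let $\varepsilon\to0$.
\end{proof}

The proof in \cite{gla22} shrinks the large pieces from the start, working with the two-parameter family $(1-\delta_2)U-\delta_1v_i$. Most of its length goes into controlling this family. It first identifies the points missed by all members, with separate arguments for interior and boundary points. It then computes how $\delta_2$ must be adjusted when $\delta_1$ decreases, so that no covered point of $B$ is lost. Finally, it merges finitely many pairs of parameters into one.

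These steps disappear when the shrinking is postponed. For full-size translates, membership in some $U-tv_i$ is the very definition of being illuminated by $v_i$, and no point of $B$ is lost when $t$ decreases. A single contraction then makes all the coefficients admissible, and it cannot increase the sum of their $\alpha$-powers. We also never need to know that the dark set is compact.

\section{Cubes and the generalized Hadwiger conjecture}\label{sect:cubes}

In this section $\alpha$ is an integer. Extending a conjecture of Bezdek for $\alpha=1$, Brass, Moser, and Pach \cite[Section 3.3]{bra06} conjectured that $h_\alpha(B)\leq2^{d-\alpha}$ for $d$-dimensional convex polytopes. Glazyrin \cite[Theorem 5]{gla22} showed that the cube violates this bound when $d\geq8$ and $2\leq\alpha\leq d-2$. His proof uses the Hamming bound and binomial estimates in five cases. We start from his reduction to sign patterns, and finish by counting pairs in a four-element set.

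\begin{theorem}\label{thm:cubes}
If $\alpha$ and $d$ are integers with $2\leq\alpha\leq d-2$, then $h_\alpha([0,1]^d)\geq\frac54\cdot2^{d-\alpha}$.
\end{theorem}

\begin{proof}
Put $k=d-\alpha$, so that $2\leq k\leq d-2$, and suppose $\dim_H D(\mathcal{L})<\alpha$. Setting any $k$ coordinates equal to $0$ or $1$ defines an $\alpha$-dimensional face, and some point of this face must be illuminated. A vector illuminating it is positive in the coordinates set to $0$ and negative in those set to $1$. Hence
\begin{equation}\label{eq:signs}
\text{on any $k$ coordinates, each of the $2^k$ patterns of strict signs occurs in $\mathcal{L}$.}
\end{equation}

Prescribe the signs of the last $k-2$ coordinates, and let $S$ be the set of vectors of $\mathcal{L}$ with these signs. The $2^{k-2}$ possible sets $S$ are disjoint, so it suffices to show that $|S|\geq5$.

The first four coordinates have not been prescribed. For $1\leq i\leq4$, let $S_i^+$ and $S_i^-$ consist of the vectors of $S$ whose $i$-th coordinate is positive and negative, respectively. These two sets are disjoint. By \eqref{eq:signs}, for $j\neq i$ each of $S_j^+$, $S_j^-$ meets both of them. It follows that the eight sets $S_i^\pm$ are distinct and have at least two elements each. If $|S|\leq4$, each has exactly two elements, because $S_i^+\cap S_i^-=\emptyset$. But then $S$ has at most $\binom42=6$ two-element subsets, a contradiction.
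\end{proof}

The count in this proof is not new as combinatorics. Condition \eqref{eq:signs} says that the signs form a binary covering array of strength $k$. Lowering the strength by prescribing entries is a standard device in that theory, and the case of strength two was solved by R\'enyi, Katona, and Kleitman and Spencer; see the survey \cite{law11}.

The range of $\alpha$ in Theorem \ref{thm:cubes} cannot be enlarged. If $\mathcal{L}$ satisfies \eqref{eq:signs}, it illuminates every point of the cube with at most $k$ coordinates in $\{0,1\}$, so its dark set lies in the faces of dimension less than $\alpha$. For $\alpha=0,\,1,\,d-1,\,d$, condition \eqref{eq:signs} is met by exactly $2^{d-\alpha}$ vectors. One can take, respectively, all of $\{-1,1\}^d$, the vectors in it whose coordinates have product $1$, the pair $\pm(1,\ldots,1)$, and any single direction. Thus, among the integers $0\leq\alpha\leq d$, the cube violates the conjectured bound precisely when $2\leq\alpha\leq d-2$.

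\end{document}
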